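\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}

\title{A note on Tur\'an densities of daisies and binary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The daisy $\D_r(s,t)$ is the $r$-uniform hypergraph obtained by adding the
same $r-s$ new vertices to each $s$-subset of a $t$-set. Peji\'c recently
proved that, for fixed $s\geq3$, its Tur\'an density satisfies
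\[
    \lim_{r\to\infty}\pi(\D_r(s,t))=1-O_s\bigl(t^{-(s-1)}\bigr)
\]
as $t\to\infty$. We give a simpler proof. Each vertex receives a few random
linear equations over $\F_2$, and an $r$-set is an edge if its equations have
only the zero solution. The theorem then follows from a pigeonhole argument and
a union bound, both applied directly to binary vectors. The larger finite
fields, the quotient space, and the counts of lines and hyperplanes in the
original proof are no longer needed. In a separate remark, we show that the
error term has a leading constant, which settles part of a question of Peji\'c.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a hypergraph whose edges all have $r$ vertices. We write
$[n]=\{1,\ldots,n\}$, and $\binom Xk$ for the collection of $k$-subsets of $X$.
Given an $r$-graph $\mathcal H$, let $\ex(n,\mathcal H)$ be the maximum size of
an $r$-graph on $[n]$ that is \emph{$\mathcal H$-free}, meaning that it has no
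subhypergraph isomorphic to $\mathcal H$. The ratio
$\ex(n,\mathcal H)/\binom nr$ does not increase with $n$, and its limit
$\pi(\mathcal H)$ is the \emph{Tur\'an density} of $\mathcal H$. A constant
hidden by $O_s$ or $\Theta_s$ depends on $s$ alone.

\paragraph{Daisies.}
Let $r,t\geq s\geq2$, and take disjoint sets $S$ and $T$ of sizes $r-s$ and $t$.
The sets $S\cup X$ with $X\in\binom Ts$ are the edges of the \emph{daisy}
$\D_r(s,t)$, whose \emph{stem} is $S$. Averaging shows that $\pi(\D_r(s,t))$
does not increase with $r$, so it converges as $r\to\infty$.

Bollob\'as, Leader and Malvenuto~\cite{BLM}, and independently Bukh, conjectured
that the limit is always zero. Ellis, Ivan and Leader~\cite{EIL} refuted this
using linearly independent sets of vectors over finite fields. They proved that
the limit exceeds $0.28$ for $(s,t)=(2,4)$, and that it equals $1-1/t+o(1/t)$
for $s=2$ and large $t$. Feng~\cite{Feng} has since raised the first bound to
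$0.38$. The construction has also been studied in connection with erasure codes
by Alon~\cite{Alon}, and with matroids by van der Pol, Walsh and
Wigal~\cite{PWW}. For $s=3$, Ellis, Ivan and Leader posed the following problem.

\begin{problem}\label{problem}
Decide whether $1-\lim_{r\to\infty}\pi(\D_r(3,t))=O(t^{-2})$.
\end{problem}

Peji\'c~\cite[Theorem~2]{Pej} gave a positive answer and extended it to all
larger $s$.

\begin{theorem}[Peji\'c]\label{main}
If $s\geq3$ is fixed and $t\to\infty$, then
\[
    \lim_{r\to\infty}\pi(\D_r(s,t))=1-O_s\bigl(t^{-(s-1)}\bigr).
\]
\end{theorem}

The exponent cannot be improved. Indeed, de~Caen~\cite{dC} proved that the
complete $s$-graph $\D_s(s,t)$ has Tur\'an density at most
$1-\binom{t-1}{s-1}^{-1}$, and this bound passes to every $r\geq s$ by
monotonicity.

The proof in~\cite{Pej} is the only one of Theorem~\ref{main} that we know. The
aim of this note is to give a simpler one, based on a different hypergraph. It
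needs just one fact from linear algebra: imposing $k$ homogeneous linear
equations lowers the dimension of a space by at most~$k$.

\paragraph{Organisation.}
Section~\ref{section: daisies} explains the construction and proves
Theorem~\ref{main}. Section~\ref{section: remarks} contains remarks on the
implicit constant and on matroids, none of which is used in the proof.

\section{Daisies}\label{section: daisies}

The overall plan comes from Ellis, Ivan and Leader~\cite{EIL} and
Peji\'c~\cite{Pej}: label the vertices with linear data, apply the pigeonhole
principle once a stem is fixed, and bound the expected number of missing edges.
Peji\'c uses random labels in $\F_q^{r-s+2}$, where $q=\Theta_s(t)$, and keeps
the $r$-sets whose labels span this space. Read dually, each vertex carries one
linear equation over $\F_q$, and an $r$-set is discarded if its equations have a
nonzero solution.

This reading shows where the work in that proof arises. A stem has to leave more
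than $q$ solutions, so that a further vertex cannot eliminate all the nonzero
ones. Over $\F_q$, the next possible size of a solution space is $q^2$. Counting
vectors would then give about $q^2$ pigeonholes and a bound of $q^{-(s-2)}$ on
the probability of being discarded, and both are too large by a factor of about
$q$. Peji\'c recovers these two factors by counting projectively, first the
lines of a two-dimensional quotient and then the hyperplanes of the whole space.

We avoid the loss altogether. For $q=2^m$, we replace the single equation over
$\F_q$ by $m$ independent random equations over $\F_2$. A given nonzero vector
still satisfies the equations of a vertex with probability $1/q$, but a solution
space can now have size $2q$. The loss is thus a factor of $2$ rather than $q$,
and it is enough to count vectors. The resulting union bound is the familiar one
for random parity checks, as in the Gilbert--Varshamov bound for linear codes.

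\subsection{Proof of \texorpdfstring{Theorem~\ref{main}}{Theorem 2}}

The theorem will follow by choosing $m$ in the next statement.

\begin{proposition}\label{construction}
If $n\geq r\geq s\geq2$, $m\geq1$ and $t\geq(s-1)2^{m+1}$ are integers, then
\[
    \ex(n,\D_r(s,t))\geq\bigl(1-2^{1-m(s-1)}\bigr)\binom nr.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{construction}]
Put $d=m(r-s)+m+1$. Give each vertex of $[n]$ its own $m$ homogeneous linear
equations in an unknown $x\in\F_2^d$, with all coefficients chosen by
independent fair coin tosses. Say that $x$ \emph{solves} a set of vertices if it
satisfies all their equations. The edges of $\G$ are the $r$-subsets of $[n]$
that no nonzero vector solves.

\begin{claim}\label{free}
Whatever the coefficients are, $\G$ is $\D_r(s,t)$-free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{free}]
Let $S,T\subseteq[n]$ be disjoint, of sizes $r-s$ and $t$. As $S$ has $m(r-s)$
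equations, its solutions contain a subspace $K$ of dimension $m+1$. Each
$i\in T$ has only $m$ equations, so some nonzero $x_i\in K$ solves $\{i\}$.
Since $t\geq(s-1)|K|$ and $K$ has fewer than $|K|$ nonzero vectors, there is a
set $X\in\binom Ts$ on which $x_i$ is constant. This vector solves $S\cup X$,
which is therefore not an edge.
\end{proof}

\begin{claim}\label{dense}
Each $r$-set is missing from $\G$ with probability at most $2^{1-m(s-1)}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{dense}]
A fixed nonzero vector satisfies each of the $mr$ equations of the set
independently with probability $1/2$. Summing over the nonzero vectors gives at
most $2^{d}\cdot2^{-mr}=2^{1-m(s-1)}$.
\end{proof}

Some outcome has at least the expected number of edges, so the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $t\geq4(s-1)$, choose $m\geq1$ with $(s-1)2^{m+1}\leq t<(s-1)2^{m+2}$. By
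Proposition~\ref{construction}, every $r\geq s$ satisfies
\[
    1-\pi(\D_r(s,t))\leq2\cdot2^{-m(s-1)}
    \leq2\left(\frac{4(s-1)}{t}\right)^{s-1}.
\]
The right-hand side is $O_s(t^{-(s-1)})$ and does not depend on $r$.
\end{proof}

\section{Concluding remarks}\label{section: remarks}

The proof of Theorem~\ref{main} is now complete. We end by comparing two
by-products of Peji\'c's construction with what ours gives.

\paragraph{The leading constant.}
Fix $s\geq3$ and write $\delta(t)=1-\lim_{r\to\infty}\pi(\D_r(s,t))$. Our
implicit constant $2(4(s-1))^{s-1}$ is larger than the constant
$(1+o(1))(s-1)^{s-1}$ that Peji\'c obtains from prime fields in his concluding
remarks. There he also asks whether $t^{s-1}\delta(t)$ converges and, if so, to
what. Convergence can be proved by placing his construction on top of an
arbitrary daisy-free hypergraph. This imitates the classical use of disjoint
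unions in Tur\'an's problem for complete hypergraphs.

\begin{proposition}\label{constant}
As $t\to\infty$, the sequence $t^{s-1}\delta(t)$ converges to
$c_s=\inf_{u\geq s}(u-1)^{s-1}\delta(u)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{constant}]
Let $u\geq s$, let $p$ be a prime, and let $t>(u-1)(p+1)$. For $n\geq r\geq s$,
monotonicity in $n$ and $r$ gives a $\D_r(s,u)$-free $r$-graph $\mathcal H$ on
$[n]$ with at most $\delta(u)\binom nr$ missing edges. Give each vertex one
homogeneous linear equation over $\F_p$ in $r-s+2$ unknowns, independently and
uniformly at random. Form $\mathcal H'$ by adding to $\mathcal H$ every $r$-set
that no nonzero vector solves.

Take disjoint $S,T\subseteq[n]$ of sizes $r-s$ and $t$, and a two-dimensional
space of solutions of $S$. Each vertex of $T$ is solved by one of the $p+1$
one-dimensional subspaces of this space. Hence some nonzero vector solves
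$S\cup U$ for some $U\in\binom Tu$, and no subset of $S\cup U$ was added. One of
the sets $S\cup X$ with $X\in\binom Us$ is missing from $\mathcal H$, and thus
from $\mathcal H'$. So $\mathcal H'$ is $\D_r(s,t)$-free.

By a union bound over one-dimensional subspaces, a missing edge of $\mathcal H$
stays missing with probability at most $p^{-r}(p^{r-s+2}-1)/(p-1)$. Taking
expectations and letting first $n$ and then $r$ tend to infinity, we get
\[
    \delta(t)\leq\frac{\delta(u)}{p^{s-2}(p-1)}.
\]
For fixed $u$, the prime number theorem allows us to take $p\sim t/(u-1)$, so
$\limsup_{t\to\infty}t^{s-1}\delta(t)\leq(u-1)^{s-1}\delta(u)$. This holds for
every $u\geq s$, and therefore the upper limit is at most $c_s$. Finally,
$t^{s-1}\delta(t)\geq c_s$ for all $t\geq s$ by the definition of $c_s$.
\end{proof}

The choice $u=s$ recovers Peji\'c's bound $c_s\leq(s-1)^{s-1}$, and de~Caen's
bound gives $c_s\geq(s-1)!$. We have not determined $c_s$.

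\paragraph{Matroids.}
The edges of Peji\'c's hypergraph are the bases of a matroid, which gives him an
analogue of Theorem~\ref{main} for matroids~\cite[Proposition~10]{Pej}. Our
vertices carry several equations each, and we make no such claim about $\G$. We
do not reprove that analogue, nor the separate results of~\cite{Pej} on
hypergraph products.

\paragraph{AI declaration.}
The arguments and the text of this note were produced by Claude, an AI system,
starting from~\cite{Pej}.

\begin{thebibliography}{9}

\bibitem{Alon}
N.~Alon, Erasure list-decodable codes and Tur\'an hypercube problems,
\emph{Finite Fields Appl.} 100 (2024), 102513.

\bibitem{BLM}
B.~Bollob\'as, I.~Leader and C.~Malvenuto, Daisies and other Tur\'an problems,
\emph{Combin. Probab. Comput.} 20 (2011), 743--747.

\bibitem{dC}
D.~de~Caen, Extension of a theorem of Moon and Moser on complete subgraphs,
\emph{Ars Combin.} 16 (1983), 5--10.

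\bibitem{EIL}
D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for daisies and
hypercubes, \emph{Bull. Lond. Math. Soc.} 56 (2024), 3838--3853.

\bibitem{Feng}
Z.~Feng, An improved asymptotic lower bound for the Tur\'an densities of
daisies, arXiv:2611.38695 (2026).

\bibitem{Pej}
M.~Peji\'c, A note on Tur\'an densities of daisies and hypergraph products,
arXiv:2611.25244 (2026).

\bibitem{PWW}
J.~van der Pol, Z.~Walsh and M.~C.~Wigal, Tur\'an densities for matroid basis
hypergraphs, arXiv:2502.03673 (2025).

\end{thebibliography}

\end{document}
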